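# A two-point proof of the minimax rate for the small jumps of a Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duval, Jalal and Mariucci proved that the minimax rate for estimating the density of the small jumps of a Lévy process is $1/(n\Delta^{1/\alpha})$, up to a logarithmic factor. Their lower bound rests on a companion paper, on local asymptotic normality of stable laws, and on an asymptotic minimax theorem. We replace all of this by a comparison of two Gaussian variances. The proof is elementary, has explicit constants, removes their restrictions on $n$, $\Delta$ and $M$, and works even when the law of the large jumps is known. Two supplements determine the cost of not knowing that law and prove their oracle inequality without Talagrand's inequality.

## 1. Setting and results

### 1.1 The model

We use the model of [1]. Fix $\alpha\in(0,2)$, $M>0$, $\Delta>0$ and $\varepsilon\in(0,1]$. Let $\mathcal A$ be the class of absolutely continuous Lévy measures $\nu$ satisfying Orey's condition
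$$\int_{-\eta}^{\eta}x^2\,\nu(dx)\ge M\eta^{2-\alpha}\qquad(0<\eta\le\varepsilon).$$
Let $X$ be the pure jump Lévy process with Lévy measure $\nu$. If $\int_{|x|\le1}|x|\,\nu(dx)<\infty$, then $X$ is the sum of its jumps. Otherwise its jumps of size at most $1$ are compensated. There is no free drift parameter.

Write $X_\Delta=Z+B$, where $B$ is the sum of the jumps larger than $\varepsilon$ in absolute value, and put $\lambda=\nu(|x|>\varepsilon)$. We observe $n$ increments $Y_1,\dots,Y_n$, which are independent copies of $X_\Delta$ with density $f$. The target is the density $g$ of $Z$. With $\|\cdot\|$ the $L^2(\mathbb R)$ norm, the minimax risk over $\mathcal C\subset\mathcal A$ is
$$R_n(\mathcal C)=\inf_{\hat g}\sup_{\nu\in\mathcal C}\mathbb E\|\hat g-g\|^2 .$$
For a finite absolutely continuous measure $\mu$ on $\{|x|>\varepsilon\}$, let $\mathcal A(\mu)$ consist of the $\nu\in\mathcal A$ that equal $\mu$ on this set. This is the model in which the law of the large jumps is known.

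Let $\varphi$, $\beta$ and $\chi=\varphi\beta$ be the characteristic functions of $Z$, $B$ and $X_\Delta$. We need only two consequences of the Lévy–Khintchine formula. The first is
$$|\varphi(u)|=\exp\Big(-\Delta\int_{|x|\le\varepsilon}(1-\cos ux)\,\nu(dx)\Big),\qquad |\beta(u)|\ge e^{-2\lambda\Delta}.\tag{1}$$
The second is the following rule.

**Addition rule.** Let $\tau$ be a finite symmetric measure. Adding $\tau/\Delta$ to $\nu$ multiplies $\chi(u)$ by $\exp(-\int(1-\cos ux)\,\tau(dx))$. If $\tau$ is carried by $[-\varepsilon,\varepsilon]$, then $\varphi$ is multiplied by the same factor. If $\tau$ is carried by the complement, then $\varphi$ is unchanged.

Put $\hat\chi(u)=\frac1n\sum_j e^{iuY_j}$. Let $g_m$, $\hat g_m$ and $\tilde g_m$ be the inverse Fourier transforms of $\varphi$, $\hat\chi/\beta$ and $\hat\chi$, each restricted to $[-m,m]$.

### 1.2 What was known

The main theorem of Duval, Jalal and Mariucci [1] is the minimax rate. It consists of the following bounds.

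**Upper bounds.** Theorem 1 of [1] states that, for $m\ge\pi/(2\varepsilon)$,
$$\mathbb E\|\hat g_m-g\|^2\le\|g-g_m\|^2+\frac{e^{4\lambda\Delta}m}{\pi n},\qquad
\|g-g_m\|^2\le\frac{\Gamma\big(1/\alpha,\,2M\Delta(2m/\pi)^\alpha\big)}{2\alpha(2M\Delta)^{1/\alpha}},\tag{2}$$
where $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function. This gives the rate $e^{4\lambda\Delta}(\log n/\Delta)^{1/\alpha}/n$.

Theorem 2 of [1] is a high-frequency variant that does not use $\beta$. For $\Delta<1$, $\lambda\Delta\le1$ and $m\ge1$,
$$\mathbb E\|\tilde g_m-g\|^2\le K\Big(\|g-g_m\|^2+\frac mn+\lambda^2\Delta^{2-1/\alpha}e^{-K'\Delta/\varepsilon^\alpha}+\frac{\lambda^2\Delta^2}{\varepsilon}\Big),\tag{3}$$
where $K,K'>0$ depend on $\alpha$ and $M$.

**Lower bound.** Theorem 3 of [1] states that
$$R_n(\mathcal A)\ge\frac{c_0(\alpha)}{n\Delta^{1/\alpha}}.\tag{4}$$
It assumes that $\Delta<e^{-4/(2-\alpha)}$, that $n\log^2\Delta$ is large enough, and that $M\le F(\alpha)$ for an explicit positive function $F$.

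The upper bounds are bias–variance computations, and the difficulty lies in (4). The only previous proof I know runs as follows.

1. The problem is reduced in [1] to estimating a symmetric stable density.
2. The companion paper [2] converts an arbitrary density estimator into an estimator of the stable index.
3. It bounds from below the $L^2$ distance between stable laws of different indices.
4. It invokes local asymptotic normality of stable laws [3] and the minimax theory for such families [4].

The authors of [2] explain that arguments with two hypotheses are hard here, because the densities are not explicit and sharp Hellinger bounds are unavailable.

### 1.3 What is new

Put
$$\Psi(u)=M\Delta\min\{|u|^\alpha,\varepsilon^{2-\alpha}u^2\}=M\Delta\,u^2\min\{\varepsilon,1/|u|\}^{2-\alpha}.$$
Define $U_n>0$ by $\Psi(U_n)=\log(en)$, that is,
$$U_n=\max\Big\{\Big(\frac{\log(en)}{M\Delta}\Big)^{1/\alpha},\ \Big(\frac{\log(en)}{M\Delta\varepsilon^{2-\alpha}}\Big)^{1/2}\Big\}.$$
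The first entry is the maximum once $\log(en)\ge M\Delta\varepsilon^{-\alpha}$. In all cases $U_1\ge(M\Delta)^{-1/\alpha}$ and $U_n\le(\log(en))^{1/\alpha}U_1$. Set
$$c_\alpha=\frac{e^{-8/\alpha}}{2000},\qquad C_\alpha=\frac{1+\Gamma(1+1/\alpha)}2 .$$

**Theorem A (main theorem).** The bounds (2) and (3) hold. Moreover, for all $\alpha,M,\Delta,\varepsilon$, every $n\ge1$ and every $\mu$ of mass $\lambda$,
$$c_\alpha\frac{U_1}{n}\ \le\ R_n(\mathcal A(\mu))\ \le\ C_\alpha e^{4\lambda\Delta}\frac{U_n}{n}.$$

Since $\mathcal A(\mu)\subset\mathcal A$, this gives (4) with $c_0(\alpha)=c_\alpha F(\alpha)^{-1/\alpha}$, for every $n$ and $\Delta$. It also gives the lower bound in the model where $\hat g_m$ is actually used, with $\mu$ known. For $\varepsilon=1$ and $\mu=0$ we have $f=g$, so Theorem 3(ii) of [2], the corresponding lower bound for estimating $f$, follows too.

The simplification comes from one observation. Orey's condition is only a lower bound on $\nu$, so we may add as many tiny jumps as we like. In the limit they add a Gaussian variable of any chosen variance. The remaining jumps can only make two such variances harder to distinguish. The only likelihood computation is therefore the Hellinger affinity of two Gaussians.

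Sections 2 and 3 contain the whole proof of Theorem A. The next two results are supplements.

**Theorem B (unknown large jumps).** Let $\Lambda\in[0,\infty]$, $\mathcal A_\Lambda=\{\nu\in\mathcal A:\lambda\le\Lambda\}$ and $\ell=\min\{1,\Lambda\Delta\}$. If $M\Delta\le\varepsilon^\alpha$, then for every $n\ge1$,
$$\frac{c_\alpha}{(M\Delta)^{1/\alpha}}\max\Big\{\frac1n,\ell^2\Big\}\le R_n(\mathcal A_\Lambda)\le\frac{C_\alpha}{(M\Delta)^{1/\alpha}}\Big(\frac{(\log(en))^{1/\alpha}}n+4\ell^2\Big).$$

Thus no estimator can remove the term $\lambda^2\Delta^{2-1/\alpha}$ in (3) uniformly over the class.

**Theorem C (adaptation).** Let $\kappa>8/\pi$ and $\operatorname{pen}(m)=\kappa e^{4\lambda\Delta}m/n$. Let $\hat m$ minimize $\operatorname{pen}(m)-\|\hat g_m\|^2$ over $m\in\{1,\dots,n\}$. Then for every $\nu\in\mathcal A$,
$$\mathbb E\|\hat g_{\hat m}-g\|^2\le2\min_{m\in\{1,\dots,n\}}\big(\mathbb E\|\hat g_m-g\|^2+\operatorname{pen}(m)\big)+C(\kappa)\,\frac{e^{4\lambda\Delta}(1+\|\chi\|_1)}n .$$

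This implies Theorem 4 of [1], which treats the same estimator with leading factor $3$ and $\kappa>32/(3\pi)$. The proof there follows [10] and uses Talagrand's inequality. Ours uses a fourth moment.

**Credit and scope.** The two-point method is Le Cam's [5]. The approximation of a Gaussian part by small jumps is classical. Neumann and Reiß [6] and Jacod and Reiß [7] used it to show that volatility is hard to estimate. Here it transfers a Gaussian lower bound to a pure jump class.

Section 2 is the standard argument, as in [1], with the dependence on $\varepsilon$ retained. Its decay estimate goes back to Orey [8] and Picard [9]. U-statistics are a familiar route to oracle inequalities; see [11, 12], which use exponential bounds. The logarithmic gap between the upper and lower bounds, present in [1], is not closed here.

## 2. The upper bounds

For $|y|\le\pi/2$ we have $1-\cos y\ge(2y/\pi)^2$. Restrict the integral in (1) to $|x|\le\eta=\min\{\varepsilon,\pi/(2|u|)\}$ and apply Orey's condition. For every $\nu\in\mathcal A$ this gives
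$$|\chi(u)|\le|\varphi(u)|\le e^{-\Psi(2u/\pi)}.\tag{5}$$
The right side is integrable. Hence $f$ and $g$ exist, are bounded, and are given by Fourier inversion. By Plancherel's identity, for all $m\ge0$,
$$\|g-g_m\|^2=\frac1\pi\int_m^\infty|\varphi(u)|^2\,du\le\frac12\int_{2m/\pi}^\infty e^{-2\Psi(s)}\,ds.\tag{6}$$

**Proof of (2).** The variable $\hat\chi(u)$ has mean $\chi(u)$ and variance at most $1/n$. Therefore
$$\mathbb E\|\hat g_m-g\|^2\le\|g-g_m\|^2+\frac1{2\pi n}\int_{-m}^m\frac{du}{|\beta(u)|^2}.\tag{7}$$
With (1), this is the first inequality of (2), for every $m>0$. If $m\ge\pi/(2\varepsilon)$, then $\Psi(s)=M\Delta s^\alpha$ throughout the integral in (6). The substitution $t=2M\Delta s^\alpha$ gives the second inequality.

Replacing $\beta(u)$ by $\beta(u)e^{-\sigma^2\Delta u^2/2}$ in (7) also gives the Brownian extension, Theorem 5 of [1].

**Proof of (3).** We have $|1-\beta|\le2\,\mathbb P(B\ne0)\le2\min\{1,\lambda\Delta\}$ and $\mathbb E|\hat\chi-\varphi|^2\le1/n+|\varphi|^2|1-\beta|^2$. Hence
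$$\mathbb E\|\tilde g_m-g\|^2\le\|g-g_m\|^2+\frac m{\pi n}+4\min\{1,\lambda\Delta\}^2\|g\|^2.\tag{8}$$
For $s\ge1/\varepsilon$ we have $2\Psi(s)\ge M\Delta\varepsilon^{-\alpha}+M\Delta s^\alpha$. So (6) with $m=0$ gives
$$2\|g\|^2\le\varepsilon^{-1}+\Gamma(1+1/\alpha)(M\Delta)^{-1/\alpha}e^{-M\Delta/\varepsilon^\alpha},$$
and (3) follows.

**The rate.** The ratio $\Psi(s)/s^\alpha$ is nondecreasing. For $s\ge U_n$ we therefore have both $\Psi(s)\ge\log n$ and $\Psi(s)\ge(s/U_n)^\alpha$. With $m=\pi U_n/2$, (6) gives
$$\|g-g_m\|^2+\frac m{\pi n}\le\frac1{2n}\int_0^\infty e^{-(s/U_n)^\alpha}ds+\frac{U_n}{2n}=C_\alpha\frac{U_n}n.\tag{9}$$
Together with (7) and (1), this proves the upper bound on $R_n(\mathcal A(\mu))$.

## 3. The lower bound

For densities $f_0,f_1$, write $\rho(f_0,f_1)=\int\sqrt{f_0f_1}$ for their Hellinger affinity.

**Lemma (two points).** For $i=0,1$, take a sequence in $\mathcal C\subset\mathcal A$ along which $\varphi$ and $\chi$ converge pointwise. Let $g_i$ and $f_i$ be the inverse Fourier transforms of the two limits. Then
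$$R_n(\mathcal C)\ge\tfrac14\,\|g_0-g_1\|^2\,\rho(f_0,f_1)^{2n}.$$

*Proof.* Suppose first that both sequences are constant. For any estimator $\hat g$, integrate the inequality $\|g_0-g_1\|\le\|\hat g-g_0\|+\|\hat g-g_1\|$ against $\sqrt{f_0^{\otimes n}f_1^{\otimes n}}$. The Cauchy–Schwarz inequality gives
$$\|g_0-g_1\|\,\rho(f_0,f_1)^n\le\sum_{i=0,1}\big(\mathbb E_i\|\hat g-g_i\|^2\big)^{1/2},$$
which proves the claim in this case.

In general, apply this case to the $k$-th terms of the two sequences. By (5) and dominated convergence, their densities converge pointwise to $g_i$ and $f_i$. Fatou's lemma, applied to each of the two factors, finishes the proof. ∎

Write $U=U_1$, so that $\Psi(U)=1$.

**Step 1: a base measure.** Let $\nu_*$ equal $\mu$ outside $[-\varepsilon,\varepsilon]$ and have density $\frac12(2-\alpha)M|x|^{-1-\alpha}$ inside. It satisfies Orey's condition with equality. Denote its associated functions by $\varphi_*$, $g_*$ and $f_*$.

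Let $\eta=\min\{\varepsilon,1/U\}$. Then
$$\Delta\int_{|x|\le\eta}U^2x^2\,\nu_*(dx)=\Psi(U)=1,\qquad \Delta\,\nu_*(\eta<|x|\le\varepsilon)\le\frac{2-\alpha}\alpha .$$
For the second bound, either the set is empty, or $\eta=1/U$ and $M\Delta U^\alpha=1$. For $|u|\le2U$ we have $1-\cos ux\le2\min\{U^2x^2,1\}$. So (1) yields
$$|\varphi_*(u)|\ge e^{-4/\alpha}\qquad(|u|\le2U).\tag{10}$$

**Step 2: adding a Gaussian.** For $v>0$ and $k\ge1/\varepsilon$, let $\tau_k$ have the constant density $3vk^3$ on $[-1/k,1/k]$. Then $\nu_*+\tau_k/\Delta\in\mathcal A(\mu)$, and
$$\int(1-\cos ux)\,\tau_k(dx)\longrightarrow vu^2\qquad(k\to\infty).$$
By the addition rule, the Lemma applies to
$$g_i=g_**\gamma_i,\qquad f_i=f_**\gamma_i,$$
where $\gamma_i$ is the Gaussian density with characteristic function $e^{-v_iu^2}$ and $v_0,v_1>0$ are arbitrary. Choose
$$v_0=(2U)^{-2},\qquad v_1=(1+\delta)v_0,\qquad\delta=n^{-1/2}.$$

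**Step 3: the observations are close.** By Cauchy–Schwarz, $\sqrt{f_0f_1}\ge f_**\sqrt{\gamma_0\gamma_1}$ pointwise. Integrating gives
$$\rho(f_0,f_1)\ge\rho(\gamma_0,\gamma_1)=\Big(\frac{4v_0v_1}{(v_0+v_1)^2}\Big)^{1/4}=\Big(1+\frac{\delta^2}{4(1+\delta)}\Big)^{-1/4}\ge e^{-1/(16n)}.$$

**Step 4: the targets are separated.** For $s=u/(2U)\in[-1,1]$,
$$e^{-v_0u^2}-e^{-v_1u^2}=e^{-(1+\delta)s^2}\big(e^{\delta s^2}-1\big)\ge e^{-2}\delta s^2 .$$
By Plancherel's identity and (10),
$$\|g_0-g_1\|^2\ge\frac{e^{-8/\alpha}}{2\pi}\,e^{-4}\delta^2\cdot2U\int_{-1}^1s^4\,ds=\frac{2e^{-4-8/\alpha}}{5\pi}\,\frac Un .$$

The Lemma now gives
$$R_n(\mathcal A(\mu))\ge\frac{e^{-8/\alpha}}{10\pi e^{33/8}}\,\frac Un\ge c_\alpha\frac Un .$$
This completes the proof of Theorem A. ∎

**Remark.** If $M\Delta\le\varepsilon^\alpha$, the lower bound persists, with another constant depending only on $\alpha$, when the Lévy density is also required to be at most $2M|x|^{-1-\alpha}$ on $[-\varepsilon,\varepsilon]$. No limit is then needed.

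In this case $1/U\le\varepsilon$ and $1/\Delta=MU^\alpha$. Let $q$ be the uniform density on $[-1/U,1/U]$, and add $\theta_iq/\Delta$ to $\nu_*$, where $\theta_0=1$ and $\theta_1=1+\delta$. The added density is at most $MU^{1+\alpha}\le M|x|^{-1-\alpha}$ on its support.

Each $f_i$ is a Poisson$(\theta_i)$ mixture of the same densities $f_**q^{*k}$. So Cauchy–Schwarz gives $\rho(f_0,f_1)\ge e^{-(\sqrt{\theta_1}-1)^2/2}\ge e^{-1/(8n)}$. For $U\le|u|\le2U$, the number $r=1-\sin(u/U)/(u/U)$ lies in $[1/7,1]$. The two multipliers of $\varphi_*$ therefore differ by $e^{-r}-e^{-(1+\delta)r}\ge e^{-2}\delta/7$. Now apply (10) and the Lemma.

## 4. Proof of Theorem B

Since $M\Delta\le\varepsilon^\alpha$, we have $U_n=(\log(en)/(M\Delta))^{1/\alpha}$ and $\varepsilon U\ge1$, where $U=U_1$.

For the upper bound, note that $\|g_m\|^2\le m/\pi$. So (9) with $n=1$ gives $\|g\|^2\le C_\alpha U$. Insert this and (9) into (8).

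The lower bound $c_\alpha U/n$ is Theorem A with $\mu=0$. For the other term, take $\nu_*$ with $\mu=0$. Add to it $\ell/\Delta$ times the uniform law on one of the sets
$$\{\varepsilon-1/k<|x|<\varepsilon\},\qquad\{\varepsilon<|x|<\varepsilon+1/k\}.$$
Both resulting sequences lie in $\mathcal A_\Lambda$. Put $w(u)=e^{-\ell(1-\cos\varepsilon u)}$. By the addition rule, $(\varphi,\chi)$ tends to $(\varphi_*w,\varphi_*w)$ along the first sequence and to $(\varphi_*,\varphi_*w)$ along the second. Thus $f_0=f_1$, and the Lemma and (10) give
$$R_n(\mathcal A_\Lambda)\ge\frac{e^{-8/\alpha}}{8\pi}\int_{-2U}^{2U}(1-w(u))^2\,du .$$

Since $1-e^{-x}\ge x/3$ on $[0,2]$, we have $1-w(u)\ge\ell(1-\cos\varepsilon u)/3$. The mean of $1-\cos\varepsilon u$ over $[-2U,2U]$ is $1-\sin(2\varepsilon U)/(2\varepsilon U)\ge1/2$, so its mean square is at least $1/4$. The integral is therefore at least $\ell^2U/9$, which gives $R_n(\mathcal A_\Lambda)\ge c_\alpha\ell^2U$. ∎

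## 5. Proof of Theorem C

**A deterministic inequality.** Write $N_j=\|\hat g_j-g_j\|^2$, $D_j=\|g-g_j\|^2$ and $L_j=\|\hat g_j-g\|^2=N_j+D_j$. On a frequency band $i<|u|\le j$, the estimate, the target and their difference have squared norms
$$\|\hat g_j\|^2-\|\hat g_i\|^2,\qquad D_i-D_j,\qquad N_j-N_i .$$
Each of these is at most twice the sum of the other two. Fix $m\in\{1,\dots,n\}$ and put $k=\hat m$.

If $k\le m$, minimality gives $\|\hat g_m\|^2-\|\hat g_k\|^2\le\operatorname{pen}(m)$. Hence $D_k-D_m\le2\operatorname{pen}(m)+2(N_m-N_k)$, and so $L_k\le2L_m+2\operatorname{pen}(m)$.

If $k>m$, minimality gives
$$\operatorname{pen}(k)-\operatorname{pen}(m)\le\|\hat g_k\|^2-\|\hat g_m\|^2\le2(D_m-D_k)+2N_k .$$
Hence $L_k\le D_m+\frac12\operatorname{pen}(m)+2\big(N_k-\frac14\operatorname{pen}(k)\big)$.

In both cases,
$$L_{\hat m}\le2L_m+2\operatorname{pen}(m)+2W,\qquad W=\max_{1\le j\le n}\big(N_j-\tfrac14\operatorname{pen}(j)\big)_+ .\tag{11}$$

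**A fourth moment.** Put $a=e^{4\lambda\Delta}$ and $b=1+\|\chi\|_1$, so that $|\beta|^{-2}\le a$ and $\|f\|_\infty\le b$. For real $J>0$ we have $n^2N_J=\sum_{r,s}h(Y_r,Y_s)$, where
$$h(x,y)=\frac1{2\pi}\int_{-J}^J\big(e^{iux}-\chi(u)\big)\overline{\big(e^{iuy}-\chi(u)\big)}\,\frac{du}{|\beta(u)|^2}.$$
This kernel is real and symmetric, and $\mathbb Eh(x,Y_1)=0$. It satisfies
$$|h|\le2aJ,\qquad h(x,x)\le a(J/\pi+b),\qquad\mathbb Eh(Y_1,Y_2)^2\le a^2bJ.\tag{12}$$
The first two bounds follow from $(1+|\chi|)^2\le1+3|\chi|\le4$.

For the third, let $Q(x)=\frac1{2\pi}\int_{-J}^Je^{iux}|\beta(u)|^{-2}du$. The variable $h(Y_1,Y_2)$ is obtained from $Q(Y_1-Y_2)$ by centring in each variable, which is an orthogonal projection. Its second moment is therefore at most $\mathbb EQ(Y_1-Y_2)^2\le\|f\|_\infty\|Q\|^2\le a^2bJ$.

Let $T_J=\sum_{r<s}h(Y_r,Y_s)$ and expand $\mathbb ET_J^4$. A term vanishes if some index occurs only once, so the remaining terms involve at most four distinct indices.

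- With exactly four indices, the four pairs form a 4-cycle or two disjoint double edges. In either case they split into two perfect matchings. Cauchy–Schwarz and independence bound the term by $(\mathbb Eh(Y_1,Y_2)^2)^2$. There are $O(n^4)$ such terms.
- There are $O(n^3)$ terms with at most three indices. Each is at most $\|h\|_\infty^2\,\mathbb Eh(Y_1,Y_2)^2$.

By (12), there are absolute constants $C',C$ such that
$$\mathbb ET_J^4\le C'a^4\big(n^4b^2J^2+n^3bJ^3\big)\le Ca^4n^4b^2J^2\qquad(J\le2nb).\tag{13}$$

**Summation.** For $1\le j\le n$, let $J$ be the smallest element of $\{b,2b,4b,\dots\}$ with $J\ge j$. Then $J\le\max\{b,2j\}$, so $J\le2nb$ and $j\ge(J-b)/2$. Put $d=\kappa/8-1/\pi>0$. Since $N_j\le N_J$, the diagonal bound in (12) gives
$$n\big(N_j-\tfrac14\operatorname{pen}(j)\big)\le ab(1+\kappa/8)+\big(2T_J/n-adJ\big).$$
Now use $(x-y)_+\le x^4/y^3$ for $y>0$, together with (13):
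$$n\,\mathbb EW\le ab\Big(1+\frac\kappa8\Big)+\sum_{J\in\{b,2b,\dots\}}\frac{16Cab^2}{d^3J}=ab\Big(1+\frac\kappa8+\frac{32C}{d^3}\Big).$$
Take expectations in (11) and minimize over $m$. ∎
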